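# Failure of anticoncentration in scarred PXP dynamics at infinite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of short Rydberg-atom chains suggest that scarred dynamics from the Néel state spreads over exponentially many configurations while filling a vanishing fraction of Fock space. Does this survive in large systems, long after the revivals have decayed? We prove that on a PXP ring of even length $L$ the time-averaged configuration distribution occupies a fraction at most $C\times1.013^{-L}$ of the allowed space. The bound holds for every averaging time, including infinite time. It follows from one known exact scar, whose full multifractal spectrum we also determine. Under a no-resonance hypothesis, the instantaneous state occupies a vanishing fraction at most times as well. We further prove that at fixed averaging time the occupied fraction vanishes even for the polarized state, at every field strength, so the order of limits is essential. Finally, no bounded longitudinal field localizes the model: every eigenstate, and every trajectory on average, has extensive Shannon participation entropy.

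## I. Introduction

A chain of Rydberg atoms with nearest-neighbor blockade is described by the PXP model. Its evolution depends strongly on the initial configuration. The polarized state $|\mathbf 0\rangle$ relaxes quickly, whereas the Néel state $|\mathbb Z_2\rangle=|1010\ldots\rangle$ revives many times [1]. The revivals are attributed to quantum many-body scars, atypical eigenstates with large Néel overlap [2].

Perciavalle recently asked how much of the blockaded Fock space (BFS) these trajectories explore [3]. For open chains with $L\le20$, averaged up to $t_f=800$, that work found a fractal dimension of about $0.54$ for the Néel state, and hence a vanishing occupied fraction. The polarized state occupied about one third of the BFS. A quasiperiodic field brought both fractions near one half and then reduced them, with no sign of localization. A fraction that stays finite as $L$ grows is the property called *anticoncentration* [4].

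These conclusions rest on finite-size fits, and they leave open the order of the limits $L\to\infty$ and $t_f\to\infty$. Taking $t_f\to\infty$ first is the demanding test. The revivals are damped and the scar tower is known only approximately, so a large system might eventually anticoncentrate from either initial state.

Some exact information is available. Lin and Motrunich found matrix product eigenstates of the model [5], whose participation ratio was computed in Ref. [6]. Ivanov and Motrunich found a further zero mode $|\Theta\rangle$ on the ring and calculated its Néel overlap [7]. The long-time Néel fidelity has been studied numerically [8], and the elementary bound on the participation entropy in terms of the fidelity appears in Ref. [9]. We know of no earlier proof that any PXP quench fails to anticoncentrate at infinite time.

Here we give such a proof. The state $|\Theta\rangle$ and its overlap are due to Ref. [7]. Our observation is that this overlap lies just above the threshold at which a single eigenstate prevents anticoncentration. The Lin–Motrunich states lie below it. We also obtain all fractal dimensions of $|\Theta\rangle$, determine the thermodynamic limit at fixed $t_f$, and exclude localization at every field strength.

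The infinite-time result has two limitations. For the usual second moment it requires a ring, while on the open chains of Ref. [3] we obtain it only for higher moments. Its extension from time-averaged probabilities to typical instants uses an unproved spectral hypothesis. All other statements are unconditional.

## II. Model and Methods

We consider

$$
\hat H=\sum_{j=1}^L\hat P_{j-1}\hat X_j\hat P_{j+1}+\sum_{j=1}^L h_j\hat N_j,\qquad |h_j|\le h, \tag{1}
$$

where $\hat X_j$ flips atom $j$, $\hat N_j=|1\rangle_j\langle1|$ and $\hat P_j=1-\hat N_j$. The chain is either a ring or open, in which case $\hat P_0=\hat P_{L+1}=1$. The field of Ref. [3] is $h_j=h\cos(2\pi\beta j)$.

The BFS is spanned by the configurations $\mathbf n$ without adjacent excitations. Its dimension $d$ obeys $\ln d=L\ln\varphi+O(1)$, with $\varphi=(1+\sqrt5)/2$. For even $L$ one has $d\ge\varphi^L$.

*Participation entropies.* For the populations $p_{\mathbf n}=|\langle\mathbf n|\psi\rangle|^2$, define

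$$
I_q=\sum_{\mathbf n}p_{\mathbf n}^q,\qquad S_q=\frac{\ln I_q}{1-q},\qquad f_2=\frac1{d\,I_2}. \tag{2}
$$

The entropy $S_q$ is nonincreasing in $q$. Its limits include the Shannon entropy $S_1$ and $S_\infty=-\ln\max_{\mathbf n}p_{\mathbf n}$. The fractal dimension $\mathcal D_q$ is the large-$L$ limit of $S_q/\ln d$, and $f_2$ is the occupied fraction.

*Time averages.* An overbar denotes the average over $[0,t_f]$. By $t_f=\infty$ we mean the limit at fixed $L$. Snapshots taken at random times sample the distribution $\overline{p_{\mathbf n}}$, whose participation measures we denote by $I_q^{\rm av}$, $S_q^{\rm av}$ and $f_2^{\rm av}$. Convexity gives

$$
\overline{I_q}\ge I_q^{\rm av}\qquad(q>1). \tag{3}
$$

*Ergodic reference.* As for random circuits [4], the ensemble of evolved states anticoncentrates if $d\,\overline{I_2}$ stays bounded as $L\to\infty$. Random real amplitudes give $d\,\overline{I_2}\to3$, and random complex amplitudes give $2$. In both cases $f_2^{\rm av}=1$.

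## III. Fock-space delocalization

In this section $h=0$ and $L=2N\ge4$. We first describe an exact scar and then use it to constrain the dynamics.

### A. Spectral Fock-space delocalization

Group the atoms into pairs, with states $\mathsf O=00$, $\mathsf L=10$ and $\mathsf R=01$. The blockade forbids $\mathsf{RL}$. On the ring, the state called $\Theta_1$ in Ref. [7] has amplitudes $\Theta(s)=\operatorname{Tr}(M^{s_1}\cdots M^{s_N})$, where

$$
M^{\mathsf O}=\begin{pmatrix}0&3&-1&0\\-1&0&0&1\\2&0&0&-6\\0&0&0&0\end{pmatrix},\quad
M^{\mathsf L}=\begin{pmatrix}0&0&0&0\\0&0&0&0\\0&3&-1&0\\1&0&0&-3\end{pmatrix},\quad
M^{\mathsf R}=\operatorname{diag}(1,3,0,0). \tag{4}
$$

It satisfies $\hat H|\Theta\rangle=0$. Appendix A gives a short verification.

Participation moments of a matrix product state are usually accessible only at integer $q$. Here each amplitude is a sum of at most two products of equal sign, which makes every real $q>0$ accessible.

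**Theorem 1.** *For $q>0$, let $\lambda_q$ be the unique root $\lambda>9^q$ of*

$$
(\lambda-1)^2=25^q+\frac{2\cdot81^q}{\lambda-9^q}+\frac{81^q}{(\lambda-9^q)^2}. \tag{5}
$$

*For $q\ne1$, the normalized state $|\Theta\rangle$ has*

$$
\mathcal D_q=\frac{q\ln\lambda_1-\ln\lambda_q}{2(q-1)\ln\varphi},\qquad \lambda_1=\frac{9+3\sqrt{21}}2. \tag{6}
$$

The proof is in Appendix B. Monotonicity in $q$ extends Eq. (6) to $q=1$ by continuity. For example, $\mathcal D_{1/2}\simeq0.83$, $\mathcal D_1\simeq0.67$ and $\mathcal D_2\simeq0.45$. The scar is therefore multifractal.

### B. Dynamical Fock-space delocalization

Let $w_E$ be the weight of $|\mathbb Z_2\rangle$ in the eigenspace of energy $E$. Any normalized zero mode bounds $w_0$ from below through its squared Néel overlap. Using $|\Theta\rangle$ on the ring and a Lin–Motrunich state on the open chain gives (Appendices A and B)

$$
w_0\ge\frac{\mu^{L/2}}{12},\qquad
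\mu=\begin{cases}(\sqrt{21}-3)/2&\text{(ring)},\\ 2/3&\text{(open)}.\end{cases} \tag{7}
$$

Both rates agree with Refs. [5,7]. Set $\gamma=\ln(1/\mu)/\ln\varphi$, so that $\gamma\simeq0.4865$ on the ring and $\gamma\simeq0.8426$ on the open chain.

**Theorem 2.** *For the Néel quench, every $t_f\in(0,\infty]$ and every $q>1$,*

$$
\overline{I_q}\ge I_q^{\rm av}\ge\left(\frac{\mu^L}{288}\right)^{q},\qquad
\limsup_{L\to\infty}\frac{S_q^{\rm av}}{\ln d}\le\frac{q\gamma}{q-1}. \tag{8}
$$

*The averaging time may depend on $L$. In particular, on the ring*

$$
d\,\overline{I_2}\ge\frac1{f_2^{\rm av}}\ge\frac{(\varphi\mu^2)^L}{288^2},\qquad \varphi\mu^2=1.0131\ldots>1. \tag{9}
$$

*Proof.* The chiral operator $\prod_j(1-2\hat N_j)$ anticommutes with $\hat H$ and has $|\mathbb Z_2\rangle$ as an eigenvector. Hence $w_E=w_{-E}$, and the return amplitude is

$$
G(t)=w_0+2\sum_{E>0}w_E\cos Et. \tag{10}
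$$

Average it with the probability density $k(t)=2(1-t/t_f)/t_f$ on $[0,t_f]$. Every cosine contributes a nonnegative amount, because

$$
\int_0^{t_f}k(t)\cos Et\,dt=\left(\frac{\sin(Et_f/2)}{Et_f/2}\right)^2 .
$$

Thus $\int kG\ge w_0$, and Cauchy–Schwarz gives $\int kG^2\ge w_0^2$. Since $k\le2/t_f$,

$$
\overline{p_{\mathbb Z_2}}=\overline{G^2}\ge\frac{w_0^2}2\ge\frac{\mu^L}{288}. \tag{11}
$$

This bound persists as $t_f\to\infty$. Keeping only the Néel term in $I_q^{\rm av}$ and using Eq. (3) proves Eq. (8).

Equation (9) follows from $d\ge\varphi^L$. For its strict inequality, note that $189<(55/4)^2$ and $\varphi>8/5$, so

$$
\mu^2=\frac{15-\sqrt{189}}2>\frac58>\frac1\varphi. \qquad\square
$$

The Néel trajectory on the ring therefore fails to anticoncentrate, however long it is followed. Its averaged distribution has fractal dimension at most $2\gamma<0.973$ at $q=2$. The effect cannot come from the early revivals, which have zero weight at $t_f=\infty$.

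The threshold for this argument at $q=2$ is $\mu>\varphi^{-1/2}\simeq0.786$, and $|\Theta\rangle$ gives $\mu\simeq0.791$. The small margin makes Eq. (9) an asymptotic statement rather than a useful estimate at $L\le20$. On the open chain, Eq. (8) gives a dimension below one for $q>1/(1-\gamma)\simeq6.35$.

## IV. Scaling analysis

We now turn to $\overline{f_2}$ and $\overline{S_2}$, the averages of instantaneous quantities used in Ref. [3]. We treat the two orders of limits separately.

*Thermodynamic limit first.* At fixed $t_f$, the behavior is the same for both initial states and all fields.

**Theorem 3.** *Start from $|\mathbf 0\rangle$ or $|\mathbb Z_2\rangle$, with either boundary condition and any field $|h_j|\le h$. Fix $t_f<\infty$ and $\epsilon>0$. There is $c>0$ such that, for all large $L$,*

$$
cL\le S_\infty(t)\le S_2(t)\le S_1(t)\le\ln d-cL \tag{12}
$$

*outside a fraction $\epsilon$ of the times in $[0,t_f]$. Consequently $\overline{f_2}\to0$, and $\overline{S_2}/\ln d$ stays bounded away from both $0$ and $1$.*

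The proof is in Appendix C. Related results include the logarithmic depth that random circuits need to anticoncentrate [4] and concentration bounds for short Hamiltonian evolutions [10,11]. Exceptional times are excluded in the statement because some local Hamiltonians do anticoncentrate at special constant times [12].

At $t_f=800$, Theorem 3 proves the conclusion of Ref. [3] for the Néel state, with the same boundary conditions and observables. It also shows that the plateaus at $1/3$ and $1/2$ cannot persist as $L\to\infty$ at that $t_f$. This does not conflict with the reported data, for which $t_f\gg L$. It means that a vanishing fraction can distinguish scarred from ergodic dynamics only when $t_f$ grows with $L$.

*Infinite time first.* Theorem 2 controls $\overline{I_2}$, which could in principle be dominated by rare instants. A spectral hypothesis excludes this possibility.

Consider the distinct energies $E_i>0$ with $w_{E_i}>0$. Call one of them *resonant* if it has a nonzero coefficient in some integer relation $\sum_i k_iE_i=0$. Let $K_L$ be the number of resonant energies.

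**Theorem 4.** *Let $h=0$, $L$ even and $t_f=\infty$. Assume that $K_L/L\to0$. Then the Néel quench obeys*

$$
\limsup_{L\to\infty}\frac{\overline{S_q}}{\ln d}\le\frac{q\gamma}{q-1}\qquad(q>1). \tag{13}
$$

*On the ring, $\overline{f_2}\to0$, and $f_2(t)$ is exponentially small in $L$ for a fraction of times that tends to one.*

The proof is in Appendix D. The hypothesis is the no-resonance condition used for temporal ensembles [13], adapted to the chiral spectrum and relaxed to allow exceptional levels. We have not proved it for the PXP model.

## V. Impact of a quasiperiodic field

A strong field detunes most spin flips, and Ref. [3] could exclude localization only at the simulated sizes. Fractal rather than localized eigenstates are expected even in many-body localized phases [14]. For the PXP model this can be proved in the Shannon sense, at all times and all fields.

**Theorem 5.** *For every $h<\infty$ there are $\tau,c_h>0$ such that, for both boundary conditions, every field $|h_j|\le h$ and every state,*

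$$
S_1(t)+S_1(t+\tau)\ge c_hL\qquad\text{for all }t. \tag{14}
$$

*Every eigenstate therefore has $S_1\ge c_hL/2$. Every trajectory has $S_1^{\rm av}\ge\overline{S_1}\ge c_hL/4$ for $2\tau\le t_f\le\infty$.*

*Proof.* Appendix C provides $\tau$ and $c_h$ such that

$$
|\langle\mathbf m|e^{-i\hat H\tau}|\mathbf n\rangle|^2\le e^{-c_hL}\qquad\text{for all }\mathbf m,\mathbf n. \tag{15}
$$

The Maassen–Uffink relation [15] states that the Shannon entropies of a state in two orthonormal bases sum to at least $-\ln$ of the largest squared overlap between the bases. Applying it to $\{|\mathbf n\rangle\}$ and $\{e^{i\hat H\tau}|\mathbf n\rangle\}$ gives Eq. (14).

For an eigenstate the two terms are equal. For a trajectory, integration over $[0,t_f-\tau]$ gives $2t_f\overline{S_1}\ge(t_f-\tau)c_hL$. Concavity gives $S_1^{\rm av}\ge\overline{S_1}$. $\square$

The idea of applying an entropic uncertainty relation to the propagator comes from quantum chaos [16]. Here it covers every scar and every vector in the degenerate null space. In particular, no eigenstate is supported on subexponentially many configurations. Table I collects the dynamical results.

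**Table I.** Fock-space delocalization as $L\to\infty$. Rows two to four assume even $L$.

| Initial state | Chain and field | Averaging time | Result |
|---|---|---|---|
| polarized, Néel | either, any $h$ | fixed | $\overline{S_2}$ extensive, $\overline{f_2}\to0$ |
| Néel | ring, $h=0$ | any, including $\infty$ | $f_2^{\rm av}\le C\times1.013^{-L}$ |
| Néel | open, $h=0$ | any, including $\infty$ | $\limsup S_q^{\rm av}/\ln d<1$ for $q\ge7$ |
| Néel | ring, $h=0$ | $\infty$ | $\overline{f_2}\to0$, if $K_L=o(L)$ |
| any | either, any $h$ | $2\tau$ to $\infty$ | $\overline{S_1}$ extensive |

## VI. Conclusions and outlook

On the even PXP ring, the Néel trajectory has extensive Shannon entropy and yet occupies an exponentially vanishing fraction of the BFS. Both statements hold for the time-averaged distribution at infinite time, without assumptions on the spectrum or on the scar tower. A single exact eigenstate, with exponentially small overlap, is enough to prevent anticoncentration.

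At fixed averaging time a vanishing fraction is not specific to scars, since the polarized state shares it. A longitudinal field cannot produce localization at any finite strength.

Several questions remain open. We do not know whether Eq. (9) has an analogue on open chains, or how to remove the hypothesis of Theorem 4. Our infinite-time lower bound concerns $S_1$ and does not imply that $S_2$ is extensive. The values $1/3$ and $1/2$ for the polarized state at $t_f=\infty$ are also unproved. Any new exact zero mode with a larger Néel overlap per site would immediately improve Eq. (8).

## Appendix A: Exact zero modes

*Ring.* We check the zero-mode property by the telescoping method of Ref. [7]. Since $M^{\mathsf R}M^{\mathsf L}=0$, the amplitude $\Theta(s)$ vanishes on forbidden words. For an allowed word we may therefore sum over all flips:

$$
(\hat H\Theta)(s)=\sum_{i=1}^N\operatorname{Tr}\big(M^{s_1}\cdots F^{s_i}\cdots M^{s_N}\big), \tag{A1}
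$$

where $F^{\mathsf O}=M^{\mathsf L}+M^{\mathsf R}$ and $F^{\mathsf L}=F^{\mathsf R}=M^{\mathsf O}$. Let $e_1,\dots,e_4$ be the standard basis, and put

$$
Y=\frac12\begin{pmatrix}0&3&2&0\\1&0&0&-2\\4&0&0&3\\0&0&1&0\end{pmatrix},\qquad \Delta=2(e_2+3e_3)\,e_4^{T}.
$$

Direct multiplication gives

$$
[Y,M^{\mathsf O}]=F^{\mathsf O},\qquad [Y,M^{\mathsf L}]=[Y,M^{\mathsf R}]=M^{\mathsf O}+\Delta,
$$

$$
M^{\mathsf O}\Delta=M^{\mathsf L}\Delta=\Delta M^{\mathsf O}=\Delta M^{\mathsf R}=0 .
$$

In an allowed word, $\mathsf L$ is preceded by $\mathsf O$ or $\mathsf L$, and $\mathsf R$ is followed by $\mathsf O$ or $\mathsf R$. All terms containing $\Delta$ therefore vanish, and each $F^{s_i}$ in Eq. (A1) may be replaced by $[Y,M^{s_i}]$. The sum becomes $\operatorname{Tr}[Y,M^{s_1}\cdots M^{s_N}]=0$.

*Open chain.* The Lin–Motrunich state [5] is $\Gamma(s)=b^TA^{s_1}\cdots A^{s_N}b$, with $b=(1,1)^T/\sqrt2$ and

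$$
A^{\mathsf O}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad A^{\mathsf L}=\operatorname{diag}(0,-\sqrt2),\quad A^{\mathsf R}=\operatorname{diag}(\sqrt2,0).
$$

The same commutation relations hold with $Y=\sigma^x/\sqrt2$ and $\Delta=0$, and $A^{\mathsf R}A^{\mathsf L}=0$. Since $b$ is an eigenvector of $Y$, the boundary terms cancel and $\hat H\Gamma=0$.

From $\sum_s(A^s)^TA^s=3$ we get $\|\Gamma\|^2\le3^N$. The Néel word $\mathsf L^N$ has squared amplitude $2^N/4$. Thus $w_0\ge(2/3)^N/4$, which implies Eq. (7) for the open chain.

## Appendix B: Participation moments of the exact scar

*Amplitudes as paths.* Define

$$
v_1=e_1,\quad v_2=-e_4,\quad v_3=e_2-2e_3,\quad v_4=e_2-6e_3,\quad v_5=e_2,\quad v_6=-e_3.
$$

Each matrix sends each of these vectors to a multiple of another:

| | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ | $v_6$ |
|---|---|---|---|---|---|---|
| $M^{\mathsf O}$ | $-v_3$ | $-v_4$ | $5v_1$ | $9v_1$ | $3v_1$ | $v_1$ |
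| $M^{\mathsf L}$ | $-v_2$ | $-3v_2$ | $-5v_6$ | $-9v_6$ | $-3v_6$ | $-v_6$ |
| $M^{\mathsf R}$ | $v_1$ | $0$ | $3v_5$ | $3v_5$ | $3v_5$ | $0$ |

Treating the six symbols as independent defines three $6\times6$ matrices. All three annihilate $v_3-v_5-2v_6$ and $v_4-v_5-6v_6$, and they reduce to Eq. (4) on the quotient by these two vectors. The traces of nonempty products are therefore unchanged. Hence $\Theta(s)$ is the sum of the weights of the closed paths labeled by $s$ in this table.

The letter $\mathsf O$ exchanges the classes $\{v_1,v_2\}$ and $\{v_3,\dots,v_6\}$, while $\mathsf L$ and $\mathsf R$ preserve them. A closed path thus contains an even number of letters $\mathsf O$. Its sign is $(-1)^{\#\mathsf L+\#\mathsf O/2}$, which depends only on the word.

If the word contains $\mathsf O$, a closed path must at some step leave the second class and land on $v_1$. That step is fixed by the starting class, and it determines the whole path. There is therefore at most one closed path per starting class. The only allowed words without $\mathsf O$ are $\mathsf L^N$ and $\mathsf R^N$, with two closed paths each.

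It follows that $|\Theta(s)|=a_s+b_s$, where $a_s,b_s\ge0$ are the moduli of the at most two path weights.

*Transfer matrix.* Let $(T_q)_{ij}$ be the sum of $|\text{weight}|^{2q}$ over the steps from $v_i$ to $v_j$. Then $\operatorname{Tr}T_q^N=\sum_s(a_s^{2q}+b_s^{2q})$, so

$$
\tfrac12\operatorname{Tr}T_q^N\le\sum_s|\Theta(s)|^{2q}\le4^q\operatorname{Tr}T_q^N. \tag{B1}
$$

The matrix $T_q$ is primitive, since its graph is strongly connected and has loops. With $\alpha=9^q$, the eigenvalue equations are

$$
\begin{aligned}
\lambda y_1&=y_1+y_2+y_3, &\lambda y_2&=\alpha y_2+y_4,\\
\lambda y_3&=25^q(y_1+y_6)+\alpha y_5, &\lambda y_4&=\alpha^2(y_1+y_6)+\alpha y_5,\\
\lambda y_5&=\alpha(y_1+y_6)+\alpha y_5, &\lambda y_6&=y_1+y_6 .
\end{aligned}
$$

Put $x=\lambda-\alpha>0$ and $y_6=1$. The last five equations give

$$
y_1=\lambda-1,\quad y_5=\frac{\alpha\lambda}x,\quad y_3=25^q+\frac{\alpha^2}x,\quad y_4=\alpha^2+\frac{\alpha^2}x,\quad y_2=\frac{y_4}x .
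$$

The first equation then becomes Eq. (5). For $\lambda>\alpha$, the left side of Eq. (5) increases without bound and the right side decreases from infinity, so there is exactly one root. The eigenvector is positive, so this root is the Perron eigenvalue and $\operatorname{Tr}T_q^N/\lambda_q^N\to1$.

Equation (B1) now shows that $I_q$ equals $(\lambda_q/\lambda_1^q)^N$ up to factors bounded above and below. For $q=1$, Eq. (5) factorizes as

$$
(\lambda^2-9\lambda-27)(\lambda^2-11\lambda+21)=0,
$$

whose largest root is $(9+3\sqrt{21})/2$. This proves Theorem 1.

*Néel overlap.* Since $(a+b)^2\le2(a^2+b^2)$ and $T_1$ has six eigenvalues, $\|\Theta\|^2\le12\lambda_1^N$. Also $|\Theta(\mathsf L^N)|=3^N+1$. Hence $w_0\ge(9/\lambda_1)^N/12$. As $9/\lambda_1=(\sqrt{21}-3)/2$, this is Eq. (7) for the ring.

## Appendix C: Finite-time behavior of participation entropies

We regard $\hat H$ as a local Hamiltonian on all $2^L$ configurations. Write $\hat U=e^{-i\hat Ht}$ and start from an allowed configuration $\mathbf n$. Define

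$$
\nu_j(t)=\langle\mathbf n|\hat U^\dagger\hat N_j\hat U|\mathbf n\rangle,\qquad
v(t)=\frac1L\sum_j\nu_j(1-\nu_j).
$$

*Analyticity.* The $k$-fold commutator of $\hat H$ with $\hat N_j$ is supported within distance $2k$ of $j$. It overlaps at most $4k+3$ terms of $\hat H$, each of norm at most $1+h$. By induction its norm is at most $k!\,a^k$, with $a=8(1+h)$.

Expanding around any real time shows that $\nu_j$ is analytic and bounded by $2$ in the strip $|\operatorname{Im}t|<1/(2a)$, uniformly in $L$.

*Short times.* If site $j$ can flip in $\mathbf n$, the probability of finding it flipped is $t^2$, with error at most $2a^3t^3$ for $0\le at\le1/2$. At $\tau=1/(4a^3)$ this gives $\nu_j(1-\nu_j)\ge\tau^2/4$.

Every site either can flip or neighbors an excited site, which can flip. At least $L/3$ sites can therefore flip, and

$$
v(\tau)\ge\tau^2/12\qquad\text{for every allowed }\mathbf n. \tag{C1}
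$$

*Lower bound on the entropy.* We show that for $|t|\le T$ there is $c=c(T,h)>0$ with

$$
|\langle\mathbf m|\hat U|\mathbf n\rangle|^2\le e^{-c\,v(t)^2L}\qquad\text{for all }\mathbf m. \tag{C2}
$$

Together with Eq. (C1), this proves Eq. (15). The argument uses the parent Hamiltonian of an evolved product state, as in Ref. [10], and exponential weights of Combes–Thomas type [17].

Let $\hat D_{\mathbf m}=\sum_j|\hat N_j-m_j|$ be the Hamming distance from $\mathbf m$. Put $\hat Q=\hat U^\dagger\hat D_{\mathbf m}\hat U$ and $|\chi\rangle=\hat U^\dagger|\mathbf m\rangle$. Then

$$
\hat Q|\chi\rangle=0,\qquad \langle\mathbf n|\hat Q|\mathbf n\rangle=\sum_j|\nu_j-m_j|\ge vL .
$$

The Lieb–Robinson bound [18] gives a decomposition $\hat Q=\sum_j\sum_{r\ge0}\hat O_{j,r}$. Here $\hat O_{j,r}$ acts on the set $B_{j,r}$ of sites within distance $r$ of $j$, and $\|\hat O_{j,r}\|\le Ce^{-r}$ with $C=C(T,h)$.

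For $0\le\kappa\le1/4$, let $\hat Q_\kappa=e^{-\kappa\hat D_{\mathbf n}}\hat Qe^{\kappa\hat D_{\mathbf n}}$. This conjugation preserves the support of each term and its expectation in $|\mathbf n\rangle$. The conjugated terms have norm at most $Ce^{1/4}e^{-r/2}$. The normalized vector $|\chi_\kappa\rangle\propto e^{-\kappa\hat D_{\mathbf n}}|\chi\rangle$ is annihilated by $\hat Q_\kappa$.

Let $\delta_i$ be the probability in $|\chi_\kappa\rangle$ that site $i$ differs from $n_i$. On a set $B$, the reduced state has fidelity at least $1-\sum_{i\in B}\delta_i$ with the restriction of $|\mathbf n\rangle$. The two reduced states thus differ in trace norm by at most $2(\sum_{i\in B}\delta_i)^{1/2}$. Comparing the expectations of $\hat Q_\kappa$ in $|\mathbf n\rangle$ and $|\chi_\kappa\rangle$ gives

$$
vL\le\sum_{j,r}2Ce^{1/4}e^{-r/2}\Big(\sum_{i\in B_{j,r}}\delta_i\Big)^{1/2}
\le C_1\sqrt{L\langle\hat D_{\mathbf n}\rangle_\kappa}.
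$$

The last step uses Cauchy–Schwarz in $j$, with $C_1=2Ce^{1/4}\sum_re^{-r/2}\sqrt{2r+1}$. Therefore

$$
\frac{d}{d\kappa}\ln\|e^{-\kappa\hat D_{\mathbf n}}\chi\|^2=-2\langle\hat D_{\mathbf n}\rangle_\kappa\le-\frac{2v^2L}{C_1^2}.
$$

Integrating to $\kappa=1/4$ and using $|\langle\mathbf n|\chi\rangle|\le\|e^{-\hat D_{\mathbf n}/4}\chi\|$ proves Eq. (C2).

*Upper bound on the entropy.* Let $\rho=(5-\sqrt5)/10$ and $u(t)=L^{-1}\sum_j\nu_j(t)-\rho$. Write $|\mathbf m|$ for the number of excitations. Nonnegativity of relative entropy gives, for real $z$,

$$
S_1\le\ln\sum_{\mathbf m}e^{z|\mathbf m|}-zL(\rho+u).
$$

For $|z|\le1$, the two-state transfer matrix bounds the sum over allowed configurations by a constant times $\Lambda(z)^L$, where $\Lambda(z)=(1+\sqrt{1+4e^z})/2$. Taylor's theorem gives $\ln\Lambda(z)\le\ln\varphi+\rho z+Bz^2$ for some constant $B\ge1/2$. Choosing $z=u/(2B)$ yields

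$$
S_1(t)\le\ln d-\frac{u(t)^2L}{4B}+O(1). \tag{C3}
$$

*Proof of Theorem 3.* As $L$ and the field vary, the functions $u$ and $v$ form uniformly bounded analytic families on a fixed strip. For the two initial states, $|u(0)|\ge1/2-\rho>0$. Equation (C1) bounds $v(\tau)$ away from zero.

We claim that the measure of $\{t\in[0,t_f]:|u(t)|<\eta\}$ tends to zero with $\eta$, uniformly over the family. Otherwise there is a sequence of functions, with $\eta\to0$, for which this measure stays above a positive constant. By Montel's theorem a subsequence converges uniformly on compact sets to an analytic function. The limit is nonzero at $t=0$ but vanishes on a set of positive measure, which is impossible. The same argument applies to $v$, with $\tau$ in place of $0$.

Thus $|u|\ge\eta$ and $v\ge\eta$ outside a fraction $\epsilon$ of the window, for some $\eta>0$. Equations (C2) and (C3) give Eq. (12). In particular $\overline{f_2}\le\epsilon+e^{-cL}$ for large $L$, and $\epsilon$ is arbitrary. The statement about $\overline{S_2}$ follows from $0\le S_2\le\ln d$. $\square$

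## Appendix D: Return amplitude at typical times

Split Eq. (10) as $G=g+W$. The function $g$ contains $w_0$ and the $K=K_L$ resonant frequencies, and $W$ contains the rest. Fix $0<\epsilon\le1/2$. All constants below are absolute.

*Resonant part.* The Turán–Nazarov inequality [19] concerns a sum $p$ of $n$ exponentials with purely imaginary exponents. For an interval $J$ and a subset $A\subset J$ of positive measure, it states that

$$
\sup_J|p|\le\left(C|J|/|A|\right)^{n-1}\sup_A|p| .
$$

Apply it to $g$ on $[0,t_f]$, with $n=2K+1$ and $g(0)\ge w_0$. The fraction of times with $|g|\le\epsilon w_0$ is at most $C\epsilon^{1/(2K)}$. For $K=0$ it is zero.

*Nonresonant part.* By the Kronecker–Weyl theorem, the phases $E_it$ equidistribute on the closed subgroup of the torus defined by their integer relations. These relations involve only resonant levels. The remaining phases $\theta_i$ are therefore uniform, mutually independent, and independent of $g$.

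Write $W=\sum_ia_i\cos\theta_i$ and $\sigma^2=\sum_ia_i^2$, and condition on a value $g\ne0$. Chebyshev's inequality gives

$$
\Pr(|g+W|\le\epsilon|g|)\le\Pr(|W|\ge|g|/2)\le2\sigma^2/g^2. \tag{D1}
$$

For a second bound we use $|J_0(x)|\le(1+x^2)^{-1/4}$. For $|x|\le1$ this follows from $0<J_0(x)\le e^{-x^2/4}$. For $|x|\ge1$ it follows from the standard estimate $|J_0(x)|\le\sqrt{2/(\pi|x|)}$. Hence

$$
|\mathbb E\,e^{i\xi W}|=\prod_i|J_0(a_i\xi)|\le(1+\sigma^2\xi^2)^{-1/4}\le(\sigma|\xi|)^{-1/2}.
$$

Esseen's inequality [20] bounds the probability of any interval of half-width $\delta$ by $C\delta\int_{-1/\delta}^{1/\delta}|\mathbb E\,e^{i\xi W}|\,d\xi$. With $\delta=\epsilon|g|$ it gives

$$
\Pr(|g+W|\le\epsilon|g|)\le C\sqrt{\epsilon|g|/\sigma}. \tag{D2}
$$

Use Eq. (D1) if $\sigma\le\epsilon^{1/5}|g|$, and Eq. (D2) otherwise. In both cases the probability is at most $C\epsilon^{2/5}$.

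*Proof of Theorem 4.* If $|G|\le\epsilon^2w_0$, then either $|g|\le\epsilon w_0$, or else $|g|\ge\epsilon w_0$ and $|G|\le\epsilon|g|$. The second event is a closed set of phases, so its limiting time fraction is at most its probability. The total fraction of such times is thus at most $C\epsilon^{1/(2K+3)}$.

Take $\epsilon^2=e^{-\eta L}$ with $\eta>0$ fixed. The exceptional fraction is at most $Ce^{-\eta L/(4K_L+6)}$, which tends to zero by hypothesis. At all other times,

$$
I_q(t)\ge|G(t)|^{2q}\ge\left(\frac{\mu^{L/2}e^{-\eta L}}{12}\right)^{2q}.
$$

At the exceptional times we use $S_q\le\ln d$. Letting $L\to\infty$ and then $\eta\to0$ proves Eq. (13).

On the ring, the nonexceptional times satisfy $f_2(t)\le12^4e^{4\eta L}(\varphi\mu^2)^{-L}$. This is exponentially small when $4\eta<\ln(\varphi\mu^2)$. Since $f_2\le1$ always, $\overline{f_2}\to0$. $\square$
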